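\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\WM}{\mathrm{WM}}
\newcommand{\Keys}{\Sigma_{\mathrm{key}}}
\newcommand{\Prim}{\Sigma_{\mathrm{pVal}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\lo}{{\prec}}
\newcommand{\ro}{{\succ}}
\newcommand{\lar}{{\sqsubset}}
\newcommand{\rar}{{\sqsupset}}
\newcommand{\cm}{\mathbin{\#}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\produces}{\mathrel{::=}}

\title{From JSON Schemas to VPAs by Exchanging Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruy\`ere, P\'erez, and Staquet
that the documents satisfying an abstract JSON schema are accepted by a
visibly pushdown automaton (VPA), with or without a prescribed order on
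the keys. The original proof removes negations and conjunctions from the
schema and then simulates a product of finite automata. Our proof leaves
the schema untouched. We assign one of finitely many types to each
comma-separated list of values, and show that lists of the same type can
be exchanged in any document. Since every well-matched factor of a
document is made of boundedly many keys, commas, and lists, the syntactic
congruence has finitely many well-matched classes. These are the states of
a deterministic VPA.
\end{abstract}

\section{Introduction}

A \emph{JSON document} is built from primitive values by nesting objects
and arrays. A \emph{JSON schema} describes a set of documents by means of
structural constraints, Boolean operations, and recursion. To check a
document against a schema in one pass, it is natural to use a
\emph{visibly pushdown automaton} (VPA)~\cite{AM04}, which pushes on
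opening brackets and pops on closing ones.

Building on the formalization of Pezoa et al.~\cite{PRSUV16}, Bruy\`ere,
P\'erez, and Staquet~\cite{BPS23} model schemas as grammars with Boolean
operations. They prove that a VPA exists for every such grammar, and also
for its restriction to documents whose keys follow a given order. This
theorem is the basis of their learning and validation algorithms. Its
proof extends a construction for XML~\cite{KMV07} and has five steps. The
Boolean productions are inlined, the resulting formulas are put in
disjunctive normal form, negations are eliminated, conjunctions are
eliminated, and a product of finite automata is turned into a
nondeterministic VPA. The runs of this VPA are then compared with the
grammar in both directions. Most of the effort goes into the Boolean
operations, whose elimination is delicate (see also~\cite{BCGSS23}). For
instance, negating the constraint that all elements of an array satisfy a
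schema yields an existential constraint, which is not one of the available
array productions.

Other automata have been studied in this context. Bourhis et
al.~\cite{BRSV17} translate a logic for recursive schemas into alternating
tree automata; to reach a VPA from there, one still has to remove
alternation and to pass from trees to words. Le Glaunec, Li, and
Mamouras~\cite{LLM25} design a class of pushdown automata dedicated to
fast JSON validation. Dubrulle et al.~\cite{DBPS26} introduce a modular
model equivalent to VPAs, and complement it through a codeterministic
normal form.

\paragraph{Contributions.}
We prove the full theorem of~\cite{BPS23} without transforming the grammar
and without any intermediate automaton. In particular, we use no normal
form, product, determinization, or closure property. The Boolean
operations take one sentence of the proof, and the key order takes one bit
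of information. The VPA we obtain is deterministic, computable, and of at
most exponential size.

Two of our ingredients are classical. The first is the passage from a
congruence of finite index to a VPA, due to Alur et al.~\cite{AKMV05}; we
include its few lines of proof. The second is to describe a value by the
set of all non-terminals it satisfies, as in the subset construction for
tree automata~\cite{TW68} and in bottom-up validation of
schemas~\cite{BRSV17,PRSUV16}. When nodes have unboundedly many children,
this idea is normally combined with word automata that read the sequence
of children~\cite{BMW01}. What we add is the observation that this layer
is unnecessary for JSON: if a run of array elements is treated as a single
piece, then objects and arrays alike have bounded width, and one exchange
lemma suffices.

\paragraph{Structure of the paper.}
Section~\ref{sec:vpl} presents VPAs and the finite-index criterion.
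Section~\ref{sec:json} defines abstract JSON values and schemas. The
theorem is stated and proved in Section~\ref{sec:main}. No external result
is used in the proofs.

\section{Visibly Pushdown Languages}\label{sec:vpl}

In this section, we fix the notation for VPAs and show how to obtain one
from a congruence.

\subsection{Visibly Pushdown Automata}

Let $\Sigma$ be a finite alphabet, split into \emph{call} symbols
$\Sigma_c$, \emph{return} symbols
$\Sigma_r=\{\bar a\mid a\in\Sigma_c\}$, and \emph{internal} symbols
$\Sigma_i$. The set $\WM$ of \emph{well-matched} words is the least set
that contains the empty word $\eps$, and contains $wb$ and $waw'\bar a$
whenever $w,w'\in\WM$, $b\in\Sigma_i$, and $a\in\Sigma_c$. In the latter
word, the displayed symbols $a$ and $\bar a$ form a \emph{matched pair}. A
well-matched factor of a well-matched word contains either both symbols of
a matched pair or neither.

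\begin{definition}
A \emph{VPA} has a finite set $Q$ of states, some of them initial and some
final, a finite stack alphabet $\Gamma$, and three kinds of transitions
from a state $p$ to a state $q$:
\begin{itemize}
\item $(p,b,q)$ reads $b\in\Sigma_i$ and ignores the stack,
\item $(p,a,q,\gamma)$ reads $a\in\Sigma_c$ and pushes $\gamma\in\Gamma$,
\item $(p,\bar a,\gamma,q)$ reads $\bar a\in\Sigma_r$ and pops
      $\gamma\in\Gamma$.
\end{itemize}
The language $\Lang(\mathcal A)$ of a VPA $\mathcal A$ consists of the
words leading from an initial state with an empty stack to a final state
with an empty stack. The VPA is \emph{deterministic} if it has one initial
state and at most one transition applies at each step.
\end{definition}

\subsection{Syntactic Congruence}

Given $L\subseteq\Sigma^*$, two words $x,y\in\Sigma^*$ are
\emph{congruent}, written $x\equiv_L y$, if
\[
  \forall u,v\in\Sigma^*,\quad uxv\in L\iff uyv\in L .
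\]
This equivalence is compatible with concatenation, and $L$ is a union of
its classes. The next lemma is the easy direction of the characterization
in~\cite{AKMV05}.

\begin{lemma}\label{lem:index}
Let $L\subseteq\WM$. If $\WM$ meets only a finite number $N$ of classes of
$\equiv_L$, then $L$ is accepted by a deterministic VPA with $N$ states.
\end{lemma}

\begin{proof}
Let $Q$ contain one well-matched word from each of these classes, with
$\eps\in Q$. For $w\in\WM$, let $\rho(w)\in Q$ be congruent to $w$. Take
the initial state $\eps$, the final states $Q\cap L$, the stack alphabet
$Q\times\Sigma_c$, and the transitions
\begin{equation}\label{eq:transitions}
  \bigl(p,\,b,\,\rho(pb)\bigr),\qquad
  \bigl(p,\,a,\,\eps,\,(p,a)\bigr),\qquad
  \bigl(q,\,\bar a,\,(p,a),\,\rho(paq\bar a)\bigr)
\end{equation}
for $p,q\in Q$, $b\in\Sigma_i$, and $a\in\Sigma_c$. Since $\bar a$ can
only pop a symbol pushed by $a$, all accepted words are well matched.

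Reading $w\in\WM$ from the state $\eps$, with any stack, restores that
stack and leads to a state congruent to $w$. This is clear for $w=\eps$.
If $w$ and $w'$ lead to $p\equiv_L w$ and $q\equiv_L w'$, then $wb$ leads
to $\rho(pb)\equiv_L wb$, and $waw'\bar a$ leads to
$\rho(paq\bar a)\equiv_L waw'\bar a$. Hence $w\in\WM$ is accepted exactly
when $w\in L$.
\qed\end{proof}

\section{JSON Format}\label{sec:json}

We now present the abstract values and schemas of~\cite{BPS23}, together
with one elementary fact about the factors of a value.

\subsection{Abstract JSON Values}

The call symbols are $\lo$ and $\lar$, which open objects and arrays, and
the corresponding return symbols are $\ro$ and $\rar$. The internal
symbols are the \emph{comma} $\#$, the \emph{keys}, which form a finite
set $\Keys$, and the \emph{primitive values}, which form the set
$\Prim=\{\mathtt{true},\mathtt{false},\mathtt{null},\mathtt{s},
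\mathtt{n},\mathtt{i}\}$. A \emph{value} is, inductively,
\begin{itemize}
\item a primitive value,
\item an \emph{object} $\lo k_1J_1\cm\cdots\cm k_\ell J_\ell\ro$ with
      pairwise distinct keys $k_1,\dots,k_\ell$, or
\item an \emph{array} $\lar J_1\cm\cdots\cm J_\ell\rar$,
\end{itemize}
where $\ell\ge0$ and the \emph{children} $J_1,\dots,J_\ell$ are values.
Values are well matched. A \emph{document} is a value that is an object.

The \emph{items} of an object or array are the keys, commas, and children
displayed above. Each key, comma, or value is either one internal symbol
or a word whose two ends form a matched pair. Thus none of them is a
proper prefix of another, and a word has at most one factorization into
keys, commas, and values. We refer to this as \emph{unique reading}.

\begin{lemma}\label{lem:factor}
Let $J=uwv$ be a value, with $w\in\WM$, $w\ne\eps$, and $uv\neq\eps$. Then
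$J$ is an object or an array, and this occurrence of $w$ lies within one
child of $J$ or consists of consecutive items of $J$.
\end{lemma}

\begin{proof}
As $|J|\ge2$, the two ends of $J$ form a matched pair. As $w\neq J$, the
factor $w$ contains neither of them. If $w$ meets a child without lying
within it, then it contains one end of this child, hence both ends, hence
the whole child.
\qed\end{proof}

\subsection{Abstract JSON Schemas}

\begin{definition}\label{def:grammar}
A \emph{schema grammar} $\G$ has a finite set of non-terminals, an axiom
$S_0$ among them, and finitely many productions $S\produces e$. A value
$J$ \emph{satisfies} $S$, written $J\models S$, if it matches the
right-hand side of at least one production of $S$. The possible right-hand
sides are the following.
\begin{description}
\item[Primitive] A symbol of $\Prim$ is matched by itself only.
\item[Object] For distinct keys $k_i$,
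  $\lo k_1S_1\cm\cdots\cm k_\ell S_\ell\ro$ is matched by the objects
  $\lo k_1J_1\cm\cdots\cm k_\ell J_\ell\ro$ with $J_i\models S_i$ for
  all $i$.
\item[Array] $\lar\eps\vee S_1(\#S_1)^*\rar$ is matched by the arrays all
  of whose children satisfy $S_1$. The \emph{fixed-length} form
  $\lar S_1\cm\cdots\cm S_1\rar$, with $\ell\geq0$ copies of $S_1$, also
  requires exactly $\ell$ children.
\item[Boolean] $S_1\vee\dots\vee S_\ell$, $S_1\wedge\dots\wedge S_\ell$,
  and $\neg S_1$ are matched, respectively, by the values that satisfy
  some $S_i$, satisfy every $S_i$, and do not satisfy $S_1$.
\end{description}
\end{definition}

As in~\cite{BPS23,PRSUV16}, grammars are assumed to be \emph{well formed}:
there is no cycle in the \emph{dependency graph}, which has an edge from
$S$ to each non-terminal on the right of a Boolean production of $S$. The
relation $J\models S$ is then well defined, by induction on $|J|$ and, for
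fixed $J$, along this graph. Recursion through objects and arrays is
unrestricted, and may involve negation. The \emph{closed extended CFGs}
of~\cite{BPS23} are the schema grammars whose object productions are
closed under permuting the pairs $k_iS_i$. We will not need this
condition.

We write $\Lang(\G)$ for the set of values satisfying $S_0$. Given an
order $<$ on $\Keys$, a value is \emph{ordered} if the keys of every
object occurring in it are increasing. We write $\Lang_<(\G)$ for the set
of ordered values in $\Lang(\G)$.

\section{VPAs for JSON Schemas}\label{sec:main}

This section is devoted to the following result. It contains the theorem
of~\cite[Section~3.4 of the long version]{BPS23}, which asserts the
existence of the two VPAs for closed grammars.

\begin{theorem}\label{thm:main}
For every schema grammar $\G$ and every order $<$ on $\Keys$, there are
deterministic VPAs $\mathcal A$ and $\mathcal B$ with
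$\Lang(\mathcal A)=\Lang(\G)$ and $\Lang(\mathcal B)=\Lang_<(\G)$.
\end{theorem}

From now on, $\G$ and $<$ are fixed. Let $n$ be the number of
non-terminals, let $\kappa=|\Keys|$, and let $m\ge1$ be an upper bound on
the lengths $\ell$ of the fixed-length array productions.

\subsection{Exchanging Lists}

For a value $J$, let $P(J)$ be the set of non-terminals that $J$
satisfies, together with a new symbol $\ord$ if $J$ is ordered.

\begin{definition}
A \emph{list} is a word $x=J_1\cm\cdots\cm J_\ell$, where $\ell\ge1$ and
the $J_i$ are values. Its \emph{type} is
\[
  \tau(x)=\bigl(\min(\ell,m+1),\ P(J_1)\cap\dots\cap P(J_\ell)\bigr).
\]
\end{definition}

Types are well defined by unique reading, and there are at most
$t=(m+1)2^{n+1}$ of them. Each value $J$ is a list, of type $(1,P(J))$.
For lists $x$ and $y$, the type of $x\cm y$ depends only on $\tau(x)$ and
$\tau(y)$: add the first components, capping the sum at $m+1$, and
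intersect the second ones.

\begin{example}
Take $m=1$ and the productions $S_0\produces\lo kS\ro$,
$S\produces\lar\eps\vee T(\#T)^*\rar$, and $T\produces\neg S$. The empty
array has type $(1,\{S,\ord\})$, whereas $\mathtt s$ and
$\lar\lar\rar\rar$ have type $(1,\{T,\ord\})$. The lists
$\mathtt s\cm\lar\rar$ and $\lar\rar\cm\lar\rar\cm\lar\lar\rar\rar$ both
have type $(2,\{\ord\})$.
\end{example}

The productions of $\G$ enter the argument only through the next lemma.

\begin{lemma}\label{lem:local}
The type of an object $\lo k_1J_1\cm\cdots\cm k_\ell J_\ell\ro$ is
determined by the sequence $k_1,\tau(J_1),\dots,k_\ell,\tau(J_\ell)$. The
type of a non-empty array $\lar x\rar$ is determined by $\tau(x)$.
\end{lemma}

\begin{proof}
An object is ordered if and only if its keys increase and its children are
ordered. It can only match non-Boolean productions of the object kind, and
these test its keys and the sets $P(J_i)$.

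Let $\tau(x)=(c,X)$. The array $\lar x\rar$ is ordered if and only if
$\ord\in X$. It can only match non-Boolean productions of the array kind.
These test whether $S_1\in X$ and, for a fixed length $\ell\le m$, whether
$c=\ell$.

In both cases, knowing which non-Boolean productions are matched
determines which non-terminals are satisfied, by induction along the
acyclic dependency graph.
\qed\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $x$ and $y$ be lists of the same type, and let $u,v\in\Sigma^*$. If
$uxv$ is a value, then $uyv$ is a value and $\tau(uyv)=\tau(uxv)$.
\end{lemma}

\begin{proof}
We use induction on $|uv|$. If $uv=\eps$, then $x$ is a value, so the
first component of $\tau(y)=\tau(x)$ is $1$. As $m\ge1$, the list $y$ is a
value. Otherwise, Lemma~\ref{lem:factor} applied to $J=uxv$ leaves two
cases.
\begin{itemize}
\item The list $x$ lies within a child $u'xv'$ of $J$. Then
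  $|u'v'|<|uv|$, so $u'yv'$ is a value with the same type as this child.
\item The list $x$ lies within no child, and consists of consecutive items
  of $J$. By unique reading, these items are two or more children
  separated by commas. In an object every comma item is followed by a key,
  so $J$ is an array.
\end{itemize}
Thus $uyv$ arises either from an object by replacing a child with a value
of the same type, or from an array by replacing a run of one or more
children with a list of the same type. In the latter situation, the list
of all children keeps its type. In both situations $uyv$ is a value, and
it has the type of $J$ by Lemma~\ref{lem:local}.
\qed\end{proof}

\subsection{Counting the Classes}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $L$ be $\Lang(\G)$ or $\Lang_<(\G)$. All words of $L$ are values, and
whether a value belongs to $L$ depends only on its type. By
Lemma~\ref{lem:exchange}, lists of the same type are therefore congruent.

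Call a word \emph{narrow} if it is a concatenation of at most $3\kappa+3$
pieces, each being a key, a comma, or a list. The pieces fall into at most
$t+\kappa+1$ classes of $\equiv_L$. As $\equiv_L$ is compatible with
concatenation, the narrow words fall into at most
$(t+\kappa+2)^{3\kappa+3}$ classes.

Every well-matched factor $w$ of a value is narrow. Indeed, let $J$ be a
shortest value having $w$ as a factor. The cases $w=\eps$ and $w=J$ are
clear. Otherwise, by Lemma~\ref{lem:factor} and the minimality of $J$, the
word $w$ consists of consecutive items of $J$. If $J$ is an object, it has
at most $3\kappa$ items, because its keys are distinct. If $J$ is an
array, then $w$ is a comma, or a list with possibly a comma on either
side.

Consequently, a well-matched word that is not narrow is a factor of no
word of $L$, and all such words are congruent. So $\WM$ meets at most
\begin{equation}\label{eq:bound}
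  N=1+(t+\kappa+2)^{3\kappa+3}
\end{equation}
classes of $\equiv_L$, and Lemma~\ref{lem:index} applies.
\qed\end{proof}

\subsection{Computing the VPAs}

The proof of the theorem is complete. We add that it is effective,
although it is phrased in terms of a congruence.

\begin{corollary}
The VPAs of Theorem~\ref{thm:main} can be computed from $\G$, $\Keys$, and
$<$, with at most $N$ states each, where $N$ is given
by~\eqref{eq:bound}.
\end{corollary}

\begin{proof}
Given $w\in\WM$, try its factorizations into at most $3\kappa+3$ non-empty
words in some fixed order. Take the first one made of keys, commas, and
lists, and replace each list by its type. Call the resulting sequence the
\emph{signature} of $w$, and use the signature $\bot$ if $w$ is not
narrow. Signatures are computable, since the relation $\models$ is. There
are at most $N$ of them, and words with equal signatures are congruent by
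the preceding proof.

Start from $Q=\{\eps\}$. As long as some word $pb$ or $paq\bar a$, with
$p,q\in Q$, $b\in\Sigma_i$, and $a\in\Sigma_c$, has a signature that no
word of $Q$ has, add that word to $Q$. This stops with $|Q|\le N$. Let
$\rho$ send each word $pb$ or $paq\bar a$ to the word of $Q$ with the same
signature, and define the VPA as in the proof of Lemma~\ref{lem:index}.
The verification given there applies unchanged, since it only needs
$\rho(w)\equiv_L w$ for the words $w$ occurring
in~\eqref{eq:transitions}.
\qed\end{proof}

Every call transition in~\eqref{eq:transitions} enters the initial state
and pushes its source state with the call symbol. The automata are thus
\emph{1-module single entry VPAs}, the form that the validation algorithm
of~\cite{BPS23} takes as input.

\section{Conclusion}

We have derived the existence of VPAs for abstract JSON schemas from two
facts: lists of the same type can be exchanged, and well-matched factors
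of values are narrow. The argument covers any further construct for which
Lemma~\ref{lem:local} remains true. For example, lower and upper bounds on
the length of an array only require $m$ to be at least these bounds.

Two questions are left for future work. First, we made no attempt to
optimize~\eqref{eq:bound}, and it would be useful to know the size of the
resulting automata on real schemas. Second, like the original theorem, our
result starts from a grammar over a finite set of keys. The translation of
concrete schemas into such grammars is a separate problem.

\end{document}
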